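\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\norm#1{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\les}{\lesssim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
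\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Non-uniqueness for fractional NLS]{Non-uniqueness for the energy-critical fractional Schr\"odinger equation in the non-radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniqueness fails in the energy space for the energy-critical fractional nonlinear Schr\"odinger equation, with the power nonlinearity smoothed at the origin, when $N\ge3$ and $\frac12<\alpha<\frac N{N+2}$. In both the defocusing and the focusing case there are arbitrarily small non-radial data with a continuum of solutions in $C_tH^\alpha$. All of them conserve mass and energy and are strong limits of smooth solutions. The same holds for a range of energy-subcritical powers.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for the Cauchy problem
\begin{equation}\label{eq:fNLS}
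\begin{cases}
i\partial_tu-D^{2\al}u=F(u):=\mu f(|u|^2)u, &(x,t)\in\R^N\times[0,1],\\
u|_{t=0}=u_0\in H^\al(\R^N),
\end{cases}
\end{equation}
where $D=\sqrt{-\Delta}$ and $\frac12<\al<1$. The sign $\mu=1$ is defocusing and $\mu=-1$ is focusing. The nonlinearity is a power $|u|^pu$, $0<p<2$, made smooth at the origin. Precisely, $f\in C^\infty([0,\infty);\R)$ and
\begin{equation}\label{eq:f}
f(0)=0,\qquad \sup_{I>0}\big|(I\partial_I)^j\big(f(I)-I^{p/2}\big)\big|<\infty\quad\text{for all }j\ge0.
\end{equation}
One example is $f(I)=(1+I)^{p/2}-1$. One can also take $F(u)=\mu|u|^pu$ outside an arbitrarily small neighbourhood of $u=0$.

Smooth solutions conserve the mass $\norm{u}_2^2$ and the energy
\[
E(u)=\frac12\int_{\R^N}\Big(|D^\al u|^2+\mu\int_0^{|u|^2}f(I)\,dI\Big)dx .
\]
The scaling $u\to\la^{2\al/p}u(\la x,\la^{2\al}t)$ of the pure power equation preserves the $\dot H^\al$ norm when $p=\frac{4\al}{N-2\al}$. This is the energy-critical case, and smaller $p$ are energy-subcritical.

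For $\al=1$, the energy-critical equation has at most one solution in $C_t\dot H^1$, see for instance \cite{CKSTT1}. For $\al<1$ the Strichartz estimates lose derivatives, but Guo and Wang \cite{GW} removed the loss for radial functions when $\al>\frac N{2N-1}$. In that range, and for $N<6\al$, Guo, Sire, Wang and Zhao \cite{GSWZ} proved global well-posedness and scattering for the radial energy-critical problem with pure power, in the defocusing case and below the ground state. Without symmetry, Hong and Sire \cite{HS} proved local well-posedness at the scaling regularity for $p>2$, which in the energy-critical case means $N<4\al$.

The negative results for non-radial data concern failure of uniform continuity \cite{CHKL,HS} and norm inflation \cite{CP}. They leave open the possibility that the energy still determines a unique continuous flow. Non-uniqueness is known for very weak notions of solution of the periodic cubic Schr\"odinger equation \cite{Ch,Pe}, far below the energy space. Our main result is the following.

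\begin{thm}\label{thm}
Assume $N\ge3$, $\frac12<\al<\frac N{N+2}$, $\mu=\pm1$, $p=\frac{4\al}{N-2\al}$ and \eqref{eq:f}. For every $\e_0>0$ there are $u_0\in H^\al\cap C^\infty$ and solutions $u^z\in C([0,1];H^\al)$ of \eqref{eq:fNLS}, indexed by $z\in\C$ with $|z|\le1$, which all have the datum $u_0$ and satisfy:
\begin{enumerate}
\item $u^z(t)\ne u^{\tilde z}(t)$ whenever $z\neq\tilde z$ and $0<t\le1$.
\item $\norm{u^z}_{L^\infty_tH^\al}+\norm{u^z}_{L^{2p+2}_{t,x}}\le\e_0$, and $u^z\in L^q_tL^\infty_x$ for all $0<q<p$.
\item $u^z$ is the limit in $C([0,1];H^\al)$ of solutions in $C([0,1];H^\infty)$ with data in $C_c^\infty$. In particular it conserves mass and energy.
\end{enumerate}
\end{thm}

Thus the flow on smooth data has no continuous extension to any neighbourhood of zero in $H^\al$. To our knowledge this is the first example of non-uniqueness in the energy class for a defocusing, translation invariant semilinear Schr\"odinger equation whose growth is at most energy-critical. The phenomenon persists in subcritical cases.

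\begin{thm}\label{thm2}
Theorem \ref{thm} holds, with $H^s$ in place of $H^\al$, whenever
\[
0<p\le\frac{4\al}{N-2\al},\qquad \al\le s<(1-\al)\Big(N-\frac2p\Big).
\]
\end{thm}

For the critical $p$ the upper bound on $s$ equals $\al+\frac{2\al-1}{2\al}(N-(N+2)\al)$. So Theorem \ref{thm2} contains Theorem \ref{thm}, and it allows arbitrarily large $s$ in high dimensions.

\begin{rem}
For the critical $p$, $L^{2p+2}_{t,x}$ is the scattering norm of \cite{GSWZ}. If $N\ge4$ and $\frac N{2N-1}<\al<\frac N{N+2}$, then \emph{radial} solutions are unique in $C_tH^\al\cap L^{2p+2}_{t,x}$. Indeed, the radial Strichartz estimate \cite[Lemma 2.1]{GSWZ} and H\"older's inequality give, on any time interval starting where $u=v$,
\[
\norm{u-v}_{L^{2+4\al/N}_{t,x}}\les\big(\norm{u}_{L^{2p+2}_{t,x}}+\norm{v}_{L^{2p+2}_{t,x}}\big)^p\norm{u-v}_{L^{2+4\al/N}_{t,x}}.
\]
So in this range the radial assumption cannot be removed. Also, Gronwall's inequality in $L^2$ gives uniqueness in $C_tL^2\cap L^p_tL^\infty_x$, and (2) shows that the time exponent $p$ is sharp.
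\end{rem}

\begin{rem}
Our proof uses the smoothness of $F$ at the origin, and does not cover the unsmoothed power $|u|^pu$. We make no claim for $\al\ge\frac N{N+2}$.
\end{rem}

We now describe the proof. The datum is a sum of wave packets, which we call beams, with frequencies $\la_1\ll\la_2\ll\cdots$. Beam $n+1$ starts far away and crosses beam $n$ at a time $t_n$, where $t_n\downarrow0$. A signal runs down this chain from $n=\infty$. There are three ingredients.

\begin{enumerate}
\item \emph{Amplification.} Near a high frequency the equation resembles the ordinary Schr\"odinger equation. This is the pseudo-Galilean principle of \cite{CHKL,HS}. Our hypotheses give $p<4/N$, so the limiting equation is mass-subcritical, and a beam of tiny energy can be strongly nonlinear. Each beam carries two waves at opposite corners of a frequency rectangle. Before it disperses, it amplifies the other two corners by $\la_n^M$, where $M$ is as large as we like. Resonant rectangles are familiar from \cite{CKSTT2,CDS}.

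\item \emph{Transmission.} The amplified waves produce fringes in the intensity of beam $n+1$, and these stretch as the beam spreads. At time $t_n$ their wavelength is one to which beam $n$ is unstable, and the crossing prints them on the phase of beam $n$. The large loss in this step is repaid by the next amplification.

\item \emph{Nonlocal tails.} The tails created by $D^{2\al}$ could set off the amplifiers by accident. We impose oddness under a small rotation, which makes the tails decay like a high power of $|x|$.
\end{enumerate}

The idea of deriving non-uniqueness from instability is due to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vi}, see also \cite{ABC}. Cascades coming from infinite frequency were used by Christ \cite{Ch} and by Coiculescu and Palasek \cite{CoP}. As in Grenier's work \cite{Gr}, we build approximate solutions so accurate that crude energy estimates suffice to correct them.

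\section{The Cauchy problem and the profile estimates}

From now on we assume the hypotheses of Theorem \ref{thm2}. They imply $\frac2N<p<\frac4N$, so $\gamma:=\frac{Np}2-1\in(0,1)$. Fix $a\in(0,2\al-1)$ so close to $2\al-1$ that
\[
s_0:=\frac{N(1-a)}2-\frac{2(\al-a)}p>s .
\]
Let $M$ be a large integer and put
\[
\e=M^{-3/2},\qquad m=M^2,\qquad k=N+1 .
\]
The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\les$, do not depend on $M$. The frequency $\la$ is always large depending on $M$.

We write $X=\cO(Y)$ if $|X|\le C_M(\log\la)^{C_M}Y$. When $X$ is a function, we require this bound also for all its derivatives along a specified family of vector fields, and $C_M$ may depend on the order. We put
\[
\Res(u)=i\partial_tu-D^{2\al}u-F(u).
\]
A function of $(x,t)$ is \emph{negligible} if its $L^\infty_tH^k$ norm is $O(\la^{-M^3})$. By \eqref{eq:f},
\begin{equation}\label{eq:dF}
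|d^jF(u)|\les_j\langle u\rangle^{p+1-j},\qquad |dF(u)|\les|u|^p .
\end{equation}

\subsection{The Cauchy problem}
Let $\Theta$ be the rotation by $\pi/m$ in the $(x_1,x_2)$-plane, and let
\[
\Sigma=\{u:\ u\circ\Theta=-u,\ \norm{u}_\Sigma:=\norm{u}_{H^m}+\norm{|x|^mu}_2<\infty\}.
\]
Fix a radial $\phi\in C_c^\infty(|x|<1)$ with $0\le\phi\le1$ and $\phi=1$ for $|x|\le\frac12$. Interpolation between $L^2$ and $H^m$ gives, for $d\ge1$,
\begin{equation}\label{eq:tail}
\norm{u}_{k,d}:=\norm{(1-\phi(x/d))u}_{H^k}\le C_Md^{k-m}\norm{u}_\Sigma .
\end{equation}

\begin{lem}[Stability]\label{lem:stab}
Let $U\in C([0,1];\Sigma)$ and $Q\in L^1([0,1];\Sigma)$ satisfy
\[
\norm{U}_{L^\infty_tH^k}\le\la^{C_0},\qquad \norm{U}_{L^\infty_t\Sigma}+\norm{Q}_{L^1_t\Sigma}\le\la^{C_0m}.
\]
Put $V(t)=1+\norm{U(t)}_\infty^p$. There is $C=C(C_0)$ with the following property. If
\[
B(t):=\la^C\int_0^t\exp\Big(C\int_{t'}^tV\Big)\norm{Q(t')}_{H^k}\,dt'
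\]
satisfies $B(1)\le\frac12$, then the problem
\begin{equation}\label{eq:rho}
(i\partial_t-D^{2\al})\rho=F(U+\rho)-F(U)+Q,\qquad\rho(0)=0,
\end{equation}
has a solution in $C([0,1];\Sigma)$, and
\[
\norm{\rho(t)}_{H^k}\le B(t),\qquad \norm{\rho(t)}_\Sigma\le\la^{Cm}\exp\Big(C\int_0^1V\Big).
\]
\end{lem}

\begin{proof}
If $u\in\Sigma$, only angular modes of order at least $m$ occur in $\hat u$. Hence every derivative $h$ of $\hat u$ of order less than $m$ has mean zero on the circles around $\{\xi'=0\}$, where $\xi'=(\xi_1,\xi_2)$. Poincar\'e's inequality on these circles gives $\norm{|\xi'|^{-j}h}_2\le\norm{|\xi'|^{1-j}\nabla h}_2$. Iterating this, and using the usual interpolation inequality for large $\xi$, we get
\[
\norm{(|\xi|^{-j}+|\xi|^j)\nabla^l\hat u}_2\le C_M\norm{u}_\Sigma,\qquad j+l\le m .
\]
By the Leibniz rule, $e^{-itD^{2\al}}$ is bounded on $\Sigma$ for $|t|\le1$, and the commutator of $D^{2\al}$ with a monomial of degree $m$ is bounded from $\Sigma$ to $L^2$. Since $F$ is smooth and odd, \eqref{eq:rho} has a local solution in $\Sigma$, which continues as long as it is bounded.

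While $\norm{\rho}_{H^k}\le1$, the product and composition estimates give
\begin{align*}
\tfrac d{dt}\norm{\rho}_2&\le CV\norm{\rho}_2+\norm{Q}_2,\\
\tfrac d{dt}\norm{\nabla^k\rho}_2&\le CV\norm{\nabla^k\rho}_2+\la^C\norm{\rho}_\infty+\norm{\nabla^kQ}_2 .
\end{align*}
We have $\la^C\norm{\rho}_\infty\le\norm{\nabla^k\rho}_2+\la^{C'}\norm{\rho}_2$. Gronwall's inequality for the right side, and a continuity argument, give existence on $[0,1]$ and the first bound.

Now let $u=U$ or $u=U+\rho$, so that $\norm{\nabla u}_\infty\le\la^C$. Apart from $dF(u)\nabla^mu$, each term of $\nabla^mF(u)$ has $j\ge2$ differentiated factors. By the Gagliardo--Nirenberg inequality its $L^2$ norm is at most $C_M\la^{C(j-1)}\norm{\nabla^{m-j+1}u}_2$. Interpolation therefore gives
\[
\norm{\nabla^mF(u)}_2\le CV\norm{\nabla^mu}_2+\la^{Cm}
\]
with $C$ independent of $m$, and the $H^m$ bound follows. Finally we multiply \eqref{eq:rho} by the monomials of degree $m$. The commutators add $C_M\norm{\rho}_\Sigma$ to the $L^2$ estimate. On $[0,1]$ this costs a factor depending only on $M$.
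\end{proof}

\subsection{Some estimates for unstable beams}
We first study a four-mode system. Consider functions of $\theta=(\theta_1,\theta_2)$ that are $2\pi$-antiperiodic in each variable, so that their Fourier modes lie in $(\mathbb Z+\frac12)^2$. Put $\theta_\pm=\frac12(\theta_1\pm\theta_2)$ and
\[
\cD=-\al\partial_{\theta_1}^2-\al(2\al-1)\partial_{\theta_2}^2-\tfrac{\al^2}2 .
\]
The kernel of $\cD$ is spanned by $e^{\pm i\theta_+}$ and $e^{\pm i\theta_-}$, and all other eigenvalues are at least $2\al(2\al-1)$. Let $\Pi$ be the projection on the kernel. Let $P_\parallel$ be the average over the translations in the direction $(1,-1)$, and $P_\perp=1-P_\parallel$. Thus $P_\parallel$ keeps $e^{\pm i\theta_+}$ and kills $e^{\pm i\theta_-}$.

With $F_0(Z)=\mu|Z|^pZ$, the resonant system on $\ker\cD$ is
\begin{equation}\label{eq:res}
i\partial_hZ=\Pi F_0(Z).
\end{equation}
Let $Z_b=e^{i\theta_+}+be^{-i\theta_+}$, $0<b\le1$. Denote by $c_0,c_1,c_2$ the means of $|Z_b|^p$, $|Z_b|^p\cos2\theta_+$ and $|Z_b|^{p-2}Z_b^2$. They are real and continuous in $b$. Then \eqref{eq:res} has the solution
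\[
Z_*=e^{i\theta_+-i\mu\omega_+h}+be^{-i\theta_+-i\mu\omega_-h},\qquad\omega_+=c_0+bc_1,\quad\omega_-=c_0+c_1/b .
\]

\begin{lem}[Instability]\label{lem:ode}
There are $b\in(0,1)$ and $\beta>0$ for which the linearization of \eqref{eq:res} at $Z_*$ has the following properties.
\begin{enumerate}
\item Its propagator over a time $h\ge0$ commutes with $P_\parallel$. It is $O(1+h)$ on the range of $P_\parallel$ and $O(e^{\beta h})$ on the range of $P_\perp$.
\item Let $Y$ be the solution with datum $\Pi\big(\re(ze^{i\theta_1})Y_0\big)$, where $Y_0=P_\parallel Y_0$. The $\theta_2$-mean of $2\re(\bar Z_*Y)$ has the form $\re(\mathfrak g(h)ze^{i\theta_1})$ with $\mathfrak g$ independent of $z$. If $Y_0=i|Z_b|^{p-2}Z_b$, then $e^{-\beta h}|\mathfrak g(h)|$ has a positive limit as $h\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
On the span of $e^{\pm i\theta_+}$ the flow of \eqref{eq:res} keeps the moduli of the two coefficients fixed, and rotates their phases at rates depending smoothly on these moduli. This gives the bound $O(1+h)$.

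On the range of $P_\perp$ write $Y=e^{-i\mu\omega h}(q_1e^{i\theta_-}+\bar q_2e^{-i\theta_-})$, where $\omega=\frac12(\omega_++\omega_-)$. The linearized equation is
\[
iq_1'=\mu(\Delta_0q_1+\Delta_1q_2),\qquad iq_2'=-\mu(\Delta_1q_1+\Delta_0q_2),
\]
with $\Delta_0=(1+\frac p2)c_0-\omega$ and $\Delta_1=\frac p2c_2$. For $b=1$ we have $Z_b=2\cos\theta_+$, so $c_2=c_0$ and $c_1=\frac p{p+2}c_0$. Hence $0<\Delta_0<\Delta_1$ for $b$ near $1$, and the eigenvalues are $\pm\beta$ with $\beta=(\Delta_1^2-\Delta_0^2)^{1/2}$.

In (2), the vector $(q_1,q_2)$ is complex linear in $z$, and the mean in question is
\[
2\re\big(e^{-i\mu(\omega_+-\omega_-)h/2}(bq_1+q_2)e^{i\theta_1}\big).
\]
For $b=1$ and the given $Y_0$ we have $q_1(0)=-q_2(0)=ic_0z/4$. So $q_1+q_2$ is a nonzero multiple of $z\sinh\beta h$. The coefficient of $ze^{\beta h}$ in $bq_1+q_2$ is continuous in $b$ by dominated convergence, and so it is nonzero for $b$ near $1$.
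\end{proof}

We fix this $b$. Note that $1-b\le|Z_*|\le2$. A beam is specified by a frequency $\la$, a direction $e\in\{e_1,e_2\}$ and a centre $X(t)=X(0)+vte$, where $v=2\al\la^{2\al-1}$. Its parameters are
\begin{gather*}
\La=\la^\e,\qquad\nu=\La^2,\qquad\zeta=\La^{-\gamma/4},\qquad\ell=(\log\la)^2,\\
\tau=\La^3\la^{2a-2\al},\qquad L=\gamma\beta^{-1}M\log\la .
\end{gather*}
With $T=t+\tau$, its width and amplitude are
\[
w(t)=\la^{2\al-1-a}T,\qquad A(t)=(L/\tau)^{1/p}(\tau/T)^{N/2}.
\]
In particular
\begin{equation}\label{eq:mass}
A(t)w(t)^{N/2}=\la^{-s_0+O(\e)}.
\end{equation}
We use the variables
\[
\sigma=\log(T/\tau),\qquad y=\frac{x-X(t)}{w(t)},\qquad\theta(y)=(\nu y_3,\nu y\cdot e).
\]
For $0\le t\le1$ we have $0\le\sigma\le C\log\la$. We call $\{|y|\le2\ell\}$ the \emph{tube} of the beam. Let $\Psi$ be the Legendre transform of $|\xi|^{2\al}$, and put
\[
\psi=T\,\Psi\Big(\frac{x-X(-\tau)}T\Big)+\frac{\al^2}2\La e^{-\sigma}.
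\]

\begin{lem}\label{lem:conj}
Let $U(\sigma,y)$ be supported in the tube, with $U=\cO(1)$ along $\nu^{-1}\nabla_y$. Up to a negligible error,
\[
(i\partial_t-D^{2\al})(Ae^{i\psi}U)=T^{-1}Ae^{i\psi}(i\partial_\sigma-e^{-\sigma}\cP)U,
\]
where, for a sufficiently large $j_0=j_0(M)$,
\[
\cP=-\frac{\al^2}2\La+\La^{-3}\sum_{j=2}^{j_0}\big(e^{-\sigma}\La^{-3}\la^{-a}\big)^{j-2}P_j .
\]
Here $P_j$ is a differential operator in $y$ of order at most $j$ with $\cO(1)$ coefficients, and $P_2=-\al\Delta_y-\al(2\al-2)(e\cdot\nabla_y)^2$ up to coefficients $\cO(\la^{-a})$.
\end{lem}

\begin{proof}
Each application of $-i\nabla_x-\la e$ to $Ae^{i\psi}U$ costs a factor $\cO(\la^{1-a})$. By Plancherel's theorem we may replace $|\xi|^{2\al}$ by its Taylor polynomial of degree $j_0$ at $\la e$, with an error $\cO(\la^{C-aj_0})$ in $H^k$.

Put $\mathbf v=2\al e+\la^{-a}y$ and $\hbar=(\la^{2\al}T)^{-1}$. The first term of $\psi$ is $\Psi(\mathbf v)/\hbar$, and $\la^{-1}\nabla_x=\hbar\nabla_{\mathbf v}$. Conjugating the polynomial operator by $e^{i\Psi/\hbar}$ gives $\la^{2\al}\sum_{j\le j_0}\hbar^jQ_j$, where $Q_j$ has order at most $j$ and smooth coefficients in $\mathbf v$. Up to Taylor remainders,
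\[
Q_0=|\nabla\Psi|^{2\al},\qquad Q_1=-i\big(\mathbf v\cdot\nabla_{\mathbf v}+\tfrac N2\big).
\]
These two terms cancel the time derivatives of $\Psi/\hbar$, $y$ and $A$. The principal symbol of $Q_2$ is half the Hessian of the polynomial at $\nabla\Psi$. The claim follows with $P_j=\la^{-aj}Q_j$.
\end{proof}

Fix a smooth radial $\chi$ with $\chi=1$ for $|y|\le1$, $0<\chi<1$ for $|y|>1$, and $\chi=e^{-|y|}$ for $|y|\ge2$. Put $\chi_\ell=\chi\phi(y/\ell)$. To a function $Z(\sigma,y,\theta)$, defined for $|y|\le\ell$, we associate the beam
\[
\cW[Z]=Ae^{i\psi}\chi_\ell(y)Z(\sigma,y,\theta(y)).
\]
For such $Z$, the notation $\cO$ refers to the fields $\La^{-1}\partial_\sigma,\nabla_y,\nabla_\theta$, or to the last two if $\sigma$ is fixed. Put
\[
\Omega=\La e^{-\sigma},\qquad g=TA^p=Le^{-\gamma\sigma},\qquad G(\sigma)=\int_0^\sigma g .
\]
By the choice of $L$ we have $e^{\beta G(\infty)}=\la^M$. From now on $Z_*$ and the solutions of the linearized resonant system are evaluated at $h=\chi^p(y)G(\sigma)$.

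The signal is at first much smaller than the corrections to $Z_*$. The following class keeps the two apart.

\begin{defn}
Let $\mathfrak w=\exp\big(-\beta\chi^p(G(\infty)-G(\sigma))\big)\in[\la^{-M},1]$. We write $Y\in\eta\cS$ if $P_\parallel Y=\cO(\eta)$ and $P_\perp Y=\cO(\eta\mathfrak w)$. A \emph{profile} is an antiperiodic function $Z\in Z_*+\zeta\cS$.
\end{defn}

The class $\cS$ is an algebra. If $Z$ is a profile and $H$ is smooth on $\C\setminus\{0\}$, then $H(Z)\in\cS$, because $P_\perp H(Z)=P_\perp(H(Z)-H(P_\parallel Z))$.

We apply Lemma \ref{lem:conj} to $U=\chi_\ell Z$. The derivatives of $\log\chi$ are bounded, and $\chi$ is smaller than any power of $\la$ where $\chi_\ell\ne\chi$. So for a profile $Z$, up to a negligible error,
\begin{equation}\label{eq:E}
\begin{gathered}
\Res(\cW[Z])=T^{-1}\cW[\cE(Z)],\\
\cE(Z):=i\partial_\sigma Z-\Omega\cD Z-g\chi^pF_0(Z)-\mathcal R(Z).
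\end{gathered}
\end{equation}
Here $\mathcal R$ is the sum of two terms. The first is a linear differential operator in $(y,\theta)$ whose coefficients are $\cO(\La^{-1})$ and independent of $\theta$. The second is $\mu T(f(I)-I^{p/2})Z$ with $I=A^2\chi^2|Z|^2$. By \eqref{eq:f}, this term and its derivatives in $Z$ are $\cO(\min(T,g))$, and $\min(T,g)\le L\tau^{\gamma/(1+\gamma)}\le\La^{-1}$.

We call a profile \emph{accurate} if $\cE(Z)=\cO(\la^{-2M^3})$. In that case $\Res(\cW[Z])$ is negligible. Put
\[
\cL Y=i\partial_\sigma Y-\Omega\cD Y-g\chi^pdF_0(Z_*)Y .
\]

\begin{lem}\label{lem:lin}
(1) If $Y(\sigma_0)\in\cS$ and $\cL Y\in\cS$, then $Y\in\cS$ for $\sigma\ge\sigma_0$.

(2) Suppose $\cL Y=0$, $Y(0)\in\cS$ and $Y(0)=\cO(\zeta^2)$. Then $Y$ differs by $\cO(\zeta^2)$ from the solution of the linearized resonant system with datum $\Pi Y(0)$.
\end{lem}

\begin{proof}
Fix $y$. Write $\cB Y=-i\chi^pdF_0(Z_*)Y=-i(V_1Y+V_2\bar Y)$, where $V_1$ is real, and put
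\[
\cB^\natural=\Pi\cB\Pi-i(1-\Pi)V_1(1-\Pi).
\]
The linear part of $\cB-\cB^\natural$ couples a mode in $\ker\cD$ with a mode outside it. The antilinear part couples two modes which are not both in $\ker\cD$. Divide the matrix entries of the first by $i$ times the difference of the two eigenvalues of $\cD$, and those of the second by $i$ times their sum. These divisors are bounded away from zero, and $V_1,V_2$ are smooth. We obtain a real linear operator $\cK$ with $[i\cD,\cK]=\cB-\cB^\natural$. It commutes with $P_\parallel$, and $\cK$ and $\partial_\sigma\cK$ are $\cO(1)$ on each $H^j_\theta$.

Let $\varkappa=g/(\Omega+\La^{1/2})$. Then
\begin{equation}\label{eq:kappa}
\varkappa,\quad\partial_\sigma\varkappa,\quad g-\varkappa\Omega\quad\text{are all }\cO(\zeta^2),
\end{equation}
the last because $g-\varkappa\Omega\le g(\La^{1/2}/\Omega)^\gamma=L\zeta^2$. Hence the substitution $Y=(1+\varkappa\cK)\tilde Y$ turns $\cL Y=0$ into
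\[
\partial_\sigma\tilde Y=(-i\Omega\cD+g\cB^\natural)\tilde Y+\cO(\zeta^2)\tilde Y .
\]
The last operator is bounded on each $H^j_\theta$ and commutes with $P_\parallel$.

Without the last term the equation splits. On $\ker\cD$ it is the linearized resonant system. On the complement it conserves the $L^2_\theta$ norm, and by induction on $j$ the $H^j_\theta$ norm grows at most like $(1+G)^j$. By Lemma \ref{lem:ode}, the propagator from $\sigma'$ to $\sigma\ge\sigma'$ is thus $\cO(1)$ on the range of $P_\parallel$, and $\cO(\mathfrak w(\sigma)/\mathfrak w(\sigma'))$ on the range of $P_\perp$. Since $\sigma\le C\log\la$, these bounds survive the perturbation $\cO(\zeta^2)$.

Duhamel's formula now gives (1) and (2) for the $\theta$-derivatives. The $y$-derivatives follow by induction, because the $y$-derivatives of the coefficients are $\cO(1)$ and commute with $P_\parallel$. The $\sigma$-derivatives follow from the equation.
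\end{proof}

\begin{lem}\label{lem:nonlin}
Let $Z$ be a profile and $0<\eta\le\zeta$. Suppose that $\cE(Z)\in\eta\cS$, and that $Y_0\in\eta\cS$ at time $\sigma_0$. Then for $\sigma\ge\sigma_0$ there is an accurate profile $\tilde Z\in Z+\eta\cS$ with $\tilde Z(\sigma_0)=Z(\sigma_0)+Y_0$. Moreover $\tilde Z-Z-Y\in\zeta\eta\cS$, where $\cL Y=-\cE(Z)$ and $Y(\sigma_0)=Y_0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lin}, $Y\in\eta\cS$. Taylor's formula and the properties of $\cS$ give
\[
\cE(Z+Y)=\cE(Z+Y)-\cE(Z)-\cL Y\in\zeta\eta\cS .
\]
We repeat this step with zero data at $\sigma_0$. Each step gains a factor $\zeta$, so a number of steps depending only on $M$ suffices.
\end{proof}

We now construct the profiles to be used. By \eqref{eq:kappa}, the profile
\[
Z_*-\varkappa\chi^p\cD^{-1}(1-\Pi)F_0(Z_*)
\]
has error $\cO(\zeta^2)$, and it lies in the range of $P_\parallel$. Lemma \ref{lem:nonlin} with $\sigma_0=0$ and $Y_0=0$ gives an accurate profile
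\[
Z^\circ=Z_*+\cO(\zeta^2),\qquad P_\perp Z^\circ=0 .
\]
This is the profile without signal.

Let $\Phi(I)=2f'(I)+If''(I)$, so that $\partial_u\partial_{\bar u}F=\mu\Phi(|u|^2)u$. For a real function $\varphi(y,\theta_1)$, $2\pi$-periodic in $\theta_1$, define the \emph{seed}
\[
S[\varphi]=-i\mu\varphi\,A^{2-p}\,\Phi(A^2\chi^2|Z^\circ|^2)Z^\circ\big|_{\sigma=0}.
\]
The factor multiplying $\varphi$ is $\cO(\min(\chi^{p-2},\la^C))$, and $\mathfrak w(0,y)=\la^{-M\chi^p}$. Considering $\chi\ge\frac12$ and $\chi\le\frac12$ separately, we get for large $M$
\begin{equation}\label{eq:seed}
\begin{aligned}
\varphi=\cO(\eta\la^{-M})&\ \Longrightarrow\ S[\varphi]\in\eta\cS,\\
\varphi=\varphi(y)=\cO(\la^{1-M})&\ \Longrightarrow\ S[\varphi]\in\la^{-M/2}\cS .
\end{aligned}
\end{equation}

Let $S_*$ be defined like $S$, with $Z_b$ in place of $Z^\circ(0)$. Let $Y_z$ solve the linearized resonant system with datum $\Pi S_*[\re(ze^{i\theta_1})]$. For $|z|\le1$, Lemmas \ref{lem:nonlin} and \ref{lem:lin} give an accurate profile $Z^z$ with
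\begin{equation}\label{eq:amp}
\begin{aligned}
Z^z(0)&=Z^\circ(0)+S\big[\zeta\la^{-M}\re(ze^{i\theta_1})\big],\\
Z^z&=Z_*+\zeta\la^{-M}Y_z+\cO(\zeta^2).
\end{aligned}
\end{equation}

At $\sigma=\infty$, write the $\theta_2$-mean of $2\re(\bar Z_*Y_z)$ as $\re(\mathfrak g_\la(y)ze^{i\theta_1})$, and put
\[
\Gamma(\la)=\la^{-M}\int_\R(\chi^2\mathfrak g_\la)(re)\,dr .
\]
This is a continuous function of $\la$, and
\begin{equation}\label{eq:Gamma}
c\le|\Gamma(\la)|\le C .
\end{equation}
Indeed, for $|y|\le1$ we have
\[
A^{2-p}\Phi(A^2|Z_b|^2)=\tfrac p2(1+\tfrac p2)|Z_b|^{p-2}+O(A^{-p}).
\]
So by Lemma \ref{lem:ode}, $\la^{-M}\mathfrak g_\la$ is constant on $|y|\le1$, and its modulus has a positive limit as $\la\to\infty$. For $|y|>1$ we have $\la^{-M}\chi^2|\mathfrak g_\la|\les\chi^p\la^{-M(1-\chi^p)}$, whose integral tends to zero.

\section{Proof of Theorems \ref{thm} and \ref{thm2}}

\subsection{The chain of beams}
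Consider a beam of frequency $\la$ and a second beam, whose quantities carry primes. Let $s_1=2s_0+2\al-1$ and suppose
\begin{equation}\label{eq:range}
\la^{M/(2s_1)}\le\la'\le\la^{2M/s_1}.
\end{equation}
Define the crossing time $t_*$ by matching the wavelengths of the fringes:
\[
w'(t_*)/\nu'=w(0)/\nu .
\]
Put
\[
K=\nu'/\nu,\qquad\delta=w'(t_*)/v',\qquad\kappa=A(0)^{p-2}A'(t_*)^2\delta .
\]
Thus $K$ is the ratio of the widths, $\delta$ is the duration of the crossing, and $\kappa$ will be its strength. We have $\La'\le K\le\nu'=\la^{O(M^{-1/2})}$ and $w'(t_*)=\la^{a-1+O(M^{-1/2})}$. Writing $\approx$ for equality up to a factor $\la^{O(1)}$, we get from \eqref{eq:mass}
\begin{equation}\label{eq:sizes}
\begin{gathered}
t_*\approx\la'^{\,a+1-2\al},\qquad\tau'/t_*\approx\la'^{\,a-1},\qquad v't_*\approx\la'^{\,a},\\
\delta\approx\la'^{\,1-2\al},\qquad A'(t_*)\approx\la'^{-s_0},\qquad\kappa\approx\la'^{-s_1}.
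\end{gathered}
\end{equation}
Since $M$ is large, a factor $\la'^{-c}$ absorbs any factor $\la^C$. By \eqref{eq:Gamma}, \eqref{eq:sizes} and the intermediate value theorem, we can choose $\la'$ in the range \eqref{eq:range} so that
\begin{equation}\label{eq:match}
\kappa\zeta'|\Gamma(\la')|=\zeta\la^{-M}.
\end{equation}
In particular $\kappa\le\la^{1-M}$.

Take $e'\perp e$ and $X'(t_*)=X(t_*)$. Put $t^\pm=t_*\pm3\ell'\delta$ and $J=[t^-,t^+]$. For a profile $Z'$ of the second beam, define its \emph{imprint} by
\[
\cI[Z'](y,\theta_1)=\kappa\int_\R\big(\chi_{\ell'}^2|Z'|^2\big)\big(\sigma'(t_*),K^{-1}y_\perp-re',\theta_1,-\nu'r\big)\,dr,
\]
where $y_\perp=y-(y\cdot e')e'$. The next lemma says that the crossing adds the corresponding seed to the first beam.

\begin{lem}[Crossing]\label{lem:cross}
Let $Z'$ be an accurate profile of the second beam. There are an antiperiodic function $\tilde Z$, defined for $t\in J$, and a function $W'(x,t)$, defined for $t^-\le t\le1$, with the following properties. Both are smooth in space, and continuous and piecewise smooth in time.
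\begin{enumerate}
\item At $t=t^-$ we have $\tilde Z=Z^\circ$ and $W'=\cW'[Z']$.
\item $\Res(\cW[\tilde Z]+W')$ on $J$ and $\Res(W')$ on $[t^+,1]$ are $O(\la^{-M^3})$ in $H^k$.
\item At $t=t^+$,
\begin{equation}\label{eq:kick}
\tilde Z=Z^\circ+S\big[\cI[Z']\big]+\cO(\kappa\la'^{-c}).
\end{equation}
\item For $t\ge t^+$,
\begin{equation}\label{eq:after}
W'=A'e^{i\psi'}\big(\chi_{\ell'}(y')Z'(\sigma'(t_*),y',\theta'(y'))+O(\la'^{-c})\big).
\end{equation}
\item The function $W=\cW[\tilde Z]$ is supported in its tube and satisfies
\begin{equation}\label{eq:bounds}
|W|\le3A,\qquad\norm{\nabla^jW}_\infty=\cO(\la^jA)\quad(j\ge0).
\end{equation}
The same holds for $W'$ with primed quantities. The time derivatives of both are at most $\la'^{\,Cm}$ in $H^m$.
\end{enumerate}
\end{lem}

We postpone the proof to the end of the section. Starting from a large $\la_1$, we choose $\la_{n+1}$ and $t_n$ as above with $\la=\la_n$. An index $n$ marks the quantities of the $n$-th beam, and those of its crossing with beam $n+1$. We put $t_0=1$. By \eqref{eq:sizes}, $t_n\ll t_{n-1}$. The directions $e^{(n)}$ alternate between $e_1$ and $e_2$, and $X_1(0)=\la_1^ae^{(1)}$.

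Let $d_n=|X_n(t_n)|$. We have
\[
X_{n+1}(t)=X_n(t_n)+v_{n+1}(t-t_n)e^{(n+1)}.
\]
By \eqref{eq:sizes} and induction, $\la_n^{3a/4}\le d_n\ll\la_n$, and $X_n(t_n)/d_n$ is within $\la_n^{-c}$ of $\pm e^{(n)}$. Hence $|X_{n+1}(t)|$ is comparable to $d_n+v_{n+1}|t-t_n|$, and the radius of tube $n+1$ is at most $\la_n^{-c}|X_{n+1}(t)|$. This has three consequences.

\begin{itemize}
\item[(G1)] The $2m$ images of a tube under the powers of $\Theta$ are disjoint.
\item[(G2)] On tube $n$ we have $\la_n^{a/2}\le|x|\le\la_n$. The only exception is when $n\ge2$ and $t_{n-1}/2\le t\le2t_{n-1}$, in which case the lower bound is $\la_{n-1}^{a/2}$.
\item[(G3)] Among all the tubes and their images, the only intersections are those of tube $n$ with tube $n+1$ during $J_n$, and the images of these.
\end{itemize}

For (G3), note that by (G2) only consecutive tubes can meet, and only when $t_n/2\le t\le2t_n$. During this time $X_n$ moves by much less than $w_n(0)$. Tube $n+1$ has radius at most $1$ and follows an almost tangent line to the circle of radius $d_n$. This line is at distance at least $d_n/C_M$ from the other images of $X_n(t_n)$. Finally, outside $J_n$ the distance between $X_n$ and $X_{n+1}$ exceeds the sum of the two radii.

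Nothing so far depends on $z$. Now fix $|z|\le1$, and put
\[
z_1=z,\qquad z_{n+1}=z_n|\Gamma(\la_{n+1})|/\Gamma(\la_{n+1}).
\]
For each beam we define three accurate profiles. The point of doing so is that each involves at most two later beams. Hence all constants are uniform in $n$.

\medskip
\emph{First profile.} Let $Z_n^{(0)}=Z^{z_n}$ be given by \eqref{eq:amp}. We claim that
\begin{equation}\label{eq:imprint}
\cI_n[Z^{(0)}_{n+1}]=\varphi_n(y)+\zeta_n\la_n^{-M}\re(z_ne^{i\theta_1})+\cO(\zeta_n\zeta_{n+1}\la_n^{-M}),
\end{equation}
where $\varphi_n=\cO(\kappa_n)$. To see this, insert \eqref{eq:amp} in the definition of $\cI_n$. After an integration by parts in $r$, the terms with zero mean in $\theta_2$ contribute $\cO(\kappa_n/\nu_{n+1})$. The $\theta_2$-mean of $|Z_*|^2$ is $1+b^2$, and this gives $\varphi_n$. In the term linear in $Y_{z_{n+1}}$ we replace $K^{-1}y_\perp$ by $0$, $\chi_{\ell'}$ by $\chi$, and $\sigma'(t_*)$ by $\infty$. The result is $\kappa_n\zeta_{n+1}\re(\Gamma(\la_{n+1})z_{n+1}e^{i\theta_1})$. All the errors are $\cO(\kappa_n\zeta_{n+1}^2)$, so \eqref{eq:match} gives \eqref{eq:imprint}.

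\medskip
\emph{Second profile.} By \eqref{eq:imprint}, \eqref{eq:seed} and Lemma \ref{lem:nonlin}, there is an accurate profile with
\begin{equation}\label{eq:Z1}
Z_n^{(1)}(0)=Z_n^\circ(0)+S\big[\cI_n[Z^{(0)}_{n+1}]\big],\qquad Z_n^{(1)}\in Z_n^{(0)}+\zeta_{n+1}\cS .
\end{equation}

\emph{Third profile.} Apply Lemma \ref{lem:cross} with $Z'=Z^{(1)}_{n+1}$, and call the results $\tilde Z_n$ and $W'_{n+1}$. We compare $\tilde Z_n$ with $Z_n^{(1)}$ at $t_n^+$. At that time $\sigma\le\la_{n+1}^{-c}$, so $Z_n^{(1)}-Z_n^\circ$ differs from its initial value by an element of $\la_{n+1}^{-c}\cS$. By \eqref{eq:Z1} for beam $n+1$,
\[
\cI_n[Z^{(1)}_{n+1}]-\cI_n[Z^{(0)}_{n+1}]=\cO(\kappa_n\zeta_{n+2}).
\]
Also $\zeta_{n+2}\le\la_n^{-c\e M^2}=\la_n^{-c\sqrt M}$. Hence \eqref{eq:kick} and \eqref{eq:seed} give $\tilde Z_n-Z_n^{(1)}\in\la_n^{-c\sqrt M}\cS$ at $t_n^+$. By Lemma \ref{lem:nonlin}, $\tilde Z_n$ continues for $t\ge t_n^+$ as an accurate profile
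\begin{equation}\label{eq:Z2}
Z_n^{(2)}\in Z_n^{(1)}+\la_n^{-c\sqrt M}\cS .
\end{equation}

Let $\vartheta_n(t)=\phi(2te_1/t_{n-1})$, which equals $1$ for $t\le t_{n-1}/4$ and $0$ for $t\ge t_{n-1}/2$. The $n$-th beam is
\[
W_n=\begin{cases}
\cW_n[Z_n^\circ],&0\le t\le t_n^-,\\
\cW_n[\tilde Z_n],&t\in J_n,\\
\cW_n[\vartheta_nZ_n^{(2)}+(1-\vartheta_n)Z_n^{(1)}],&t_n^+\le t\le t_{n-1}^-,\\
W_n',&t_{n-1}^-\le t\le1 .
\end{cases}
\]
For $n=1$ the third line is used up to $t=1$, and $J_0$ is empty. The function $W_n$ is continuous in time and satisfies \eqref{eq:bounds}. Its value at $t=0$ does not depend on $z$.

Define $R_n=0$ on $J_n$, $R_n=\Res(W_{n-1}+W_n)$ on $J_{n-1}$, and $R_n=\Res(W_n)$ at all other times. By \eqref{eq:E}, \eqref{eq:Z2} and Lemma \ref{lem:cross},
\begin{equation}\label{eq:Rn}
\norm{R_n(t)}_{H^k}\les\begin{cases}\la_n^{-M^3},&t\le t_{n-1}/4,\\ \la_n^{-c\sqrt M},&t\le1 .\end{cases}
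\end{equation}

\subsection{Exact solutions}
Put $\bW_n=\sum_{j=0}^{2m-1}(-1)^jW_n\circ\Theta^j$, and define $\bR_n$ in the same way. The subscripts $\le n$ and $<n$ denote partial sums.

\begin{lem}\label{lem:rem}
There are $\rho_n\in C([0,1];\Sigma)$ with $\rho_n(0)=0$ such that
\begin{equation}\label{eq:rn}
(i\partial_t-D^{2\al})\rho_{\le n}=F(\bW_{\le n}+\rho_{\le n})-F(\bW_{\le n})-\bR_{\le n},
\end{equation}
and
\begin{align}
\norm{\rho_n(t)}_{H^k}&\le\la_n^{-aM^2/8}\qquad(t\le t_{n-1}/4),\label{eq:early}\\
\norm{\rho_n(t)}_{H^k}&\le\la_n^{-c\sqrt M},\quad\norm{\rho_n(t)}_\Sigma\le\la_n^{CM^2}\qquad(t\le1).\label{eq:late}
\end{align}
\end{lem}

\begin{proof}
We use induction on $n$. The function $\rho_n$ must solve \eqref{eq:rho} with $U=\bW_{\le n}+\rho_{<n}$ and $Q=Q_n-\bR_n$, where
\[
Q_n=F(\bW_{\le n}+\rho_{<n})-F(\bW_{\le n})-F(\bW_{<n}+\rho_{<n})+F(\bW_{<n}).
\]
By induction and \eqref{eq:range}, $\norm{\rho_{<n}}_{H^k}\le1$ and $\norm{\rho_{<n}}_\Sigma\le\la_n^{CM}\le\la_n^m$. Together with \eqref{eq:bounds}, (G2) and the commutator bound in the proof of Lemma \ref{lem:stab}, this shows that $U$ and $Q$ satisfy the hypotheses of that lemma. Here $\la=\la_n$, and $C_0$ is independent of $n$ and $M$. Moreover \eqref{eq:tail} gives
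\begin{equation}\label{eq:far}
\norm{\rho_{<n}(t)}_{k,\la_n^{a/2}}\le\la_n^{-aM^2/3}.
\end{equation}

The function $Q_n$ vanishes outside the support of $\bW_n$, and also where $\rho_{<n}=0$. Hence $\norm{Q_n}_{H^k}\le\la_n^C\norm{\rho_{<n}}_{k,d}$ whenever tube $n$ lies in $|x|\ge d$. Outside the time window in (G2), \eqref{eq:far} therefore gives $\norm{Q_n}_{H^k}\le\la_n^{-aM^2/4}$. Inside the window we have $t\le t_{n-2}/4$, and we use \eqref{eq:far} and \eqref{eq:early} with index $n-1$. This gives
\[
\norm{Q_n}_{H^k}\le\la_n^C\la_{n-1}^{-aM^2/8}\le\la_n^{-cM}.
\]

Next, $V\les1+\sum_{j\le n}A_j^p$ by (G3). We have $\int_0^1A_j^p\,dt\le\beta^{-1}M\log\la_j$. Also, by \eqref{eq:sizes},
\[
\int_{t_{n-1}/4}^1A_n^p\,dt\les L_n(\tau_n/t_{n-1})^\gamma\le1 .
\]
Using \eqref{eq:range}, we conclude that
\[
\int_0^1V\le CM\log\la_n,\qquad\int_{t_{n-1}/4}^1V\le C\log\la_n .
\]
So the sources before $t_{n-1}/4$, which are $O(\la_n^{-aM^2/4})$, are amplified by at most $\la_n^{CM}$. The later ones, which are $O(\la_n^{-c\sqrt M})$ by \eqref{eq:Rn}, are amplified by at most $\la_n^C$. For large $M$, Lemma \ref{lem:stab} gives \eqref{eq:early} and \eqref{eq:late}.
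\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $M$ large, and then take $\la_1$ large. Put
\[
u^z=\sum_{n\ge1}(\bW_n+\rho_n),\qquad u_0=\sum_{n\ge1}\bW_n(0).
\]
The datum $u_0$ does not depend on $z$. It is smooth, because by (G2) the sum is locally finite. By \eqref{eq:mass} and \eqref{eq:bounds},
\[
\norm{\bW_n}_{L^\infty_tH^s}\le\la_n^{s-s_0+C\e},\qquad\norm{\bW_n}_{L^{2p+2}_{t,x}}^{2p+2}\le\la_n^{2\al-2s_0+C\e}.
\]
For $\frac2N<q<p$ we also have $\int_0^1\norm{\bW_n}_\infty^q\,dt=\cO(\tau_n^{1-q/p})$. Since $\al\le s<s_0$ and $s<k$, these bounds and \eqref{eq:late} show that the series converges in $C_tH^s\cap L^{2p+2}_{t,x}$, and that (2) holds if $\la_1$ is large.

For $n\ge2$ let $\hat W_n$ equal $\cW_n[Z_n^{(1)}]$ for $t\le t_{n-1}^-$, and $W_n$ afterwards. This beam has its seed in its datum. Let $\hat R_n=R_n$ on $J_{n-1}$ and $\hat R_n=\Res(\hat W_n)$ otherwise. By (G3),
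\[
\Res(\bW_{<n}+\hat\bW_n)=\bR_{<n}+\hat\bR_n .
\]
The $n$-th step in the proof of Lemma \ref{lem:rem} applies equally to $\hat W_n$ and $\hat R_n$, and gives a function $\hat\rho_n$ satisfying \eqref{eq:late}. By \eqref{eq:rn},
\[
u_n=\bW_{<n}+\hat\bW_n+\rho_{<n}+\hat\rho_n
\]
is an exact solution. Its datum is in $C_c^\infty$ and it is bounded, so it belongs to $C([0,1];H^\infty)$. The bounds above show that $u_n\to u^z$ in $C_tH^s\cap L^{2p+2}_{t,x}$. By \eqref{eq:dF}, $F(u_n)\to F(u^z)$ in $L^2_{t,x}$. Hence $u^z$ solves \eqref{eq:fNLS}, and (3) holds.

It remains to prove (1). Fix $t\in(0,1]$ and take $n$ so large that $2t_{n-1}<t$. On tube $n$ we have $|u^z-W_n|\le\la_n^{-c\sqrt M}$ by \eqref{eq:far} and \eqref{eq:late}, while $A_n\ge\la_n^{-C}$. So \eqref{eq:after}, \eqref{eq:Z1} and \eqref{eq:amp} give, for $|y|\le1$,
\[
\big|A_n^{-1}e^{-i\psi_n}u^z-Z_*-\zeta_n\la_n^{-M}Y_{z_n}\big|\le\zeta_n^{3/2},
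\]
where $Z_*$ and $Y_{z_n}$ are evaluated at time $t_{n-1}$. The map $z\mapsto Y_z$ is real linear, and $|z_n-\tilde z_n|=|z-\tilde z|$. Also $\theta(y)$ covers a full period as $y$ ranges over the unit ball. By Lemma \ref{lem:ode},
\[
\sup_{|y|\le1}|u^z(t)-u^{\tilde z}(t)|\ge A_n\big(c\zeta_n|z-\tilde z|-2\zeta_n^{3/2}\big).
\]
For $z\ne\tilde z$ this is positive when $n$ is large.
\end{proof}

It remains to prove the crossing lemma.

\begin{proof}[Proof of Lemma \ref{lem:cross}]
{\bf Step 1. Coordinates.} For $t\in J$ both tubes lie in $|y|\le7K\ell'$. In this region $t/\tau$, $\delta/t_*$ and $v/v'$ are $O(\la'^{-c})$, by \eqref{eq:sizes}. With $\tilde t=(t-t_*)/\delta$ we therefore have
\[
y'=K^{-1}y-\tilde te'+\cO(\la'^{-c}),
\]
including derivatives in $(\tilde t,y)$. So we may use $r=-y'\cdot e'$ and $y$ as coordinates. The angles of the second beam are
\[
\theta_1'=\theta_1(y)+\cO(\la'^{-c}),\qquad\theta_2'=-\nu'r .
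\]
In Steps 1--3 we work with functions of $(r,y,\theta)$, and $\cO$ refers to the fields $\nu'^{-1}\partial_r,\nabla_y,\nabla_\theta$. Both $Z^\circ$ and $U^\circ:=\chi_{\ell'}Z'$ are such functions, of size $\cO(1)$. We call a differential operator in these fields \emph{small} if its coefficients are $\cO(\la'^{-c})$ and independent of $\theta$.

Modulo small operators, $\delta\partial_t$ equals $\partial_r$ at fixed $y$, and equals $Ke'\cdot\nabla_y$ at fixed $y'$. In the second case no $\theta$-derivative appears, because $e'$ is orthogonal to $e$ and $e_3$.

\medskip
{\bf Step 2. The equations.} Put $A_*=A'(t_*)$ and $\varpi=\psi'-\psi$. We look for
\[
u=e^{i\psi}\big(A\chi_\ell\mathbf Z+A'Ue^{i\varpi}\big),
\]
where
\[
U=U^\circ+V_1,\qquad\mathbf Z=Z^\circ+A_*^2V_0+A_*\sum_{j\ne0,1}V_je^{ij\varpi},
\]
and the sum is finite. For $j\ne1$ the functions $V_j$ are needed only for $|y|\le\ell$. By gauge invariance,
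\begin{gather*}
F(u)=e^{i\psi}\big(F(A'U)e^{i\varpi}+A\chi_\ell\cN\big),\\
\cN=\int_0^1dF\big(A'Ue^{i\varpi}+hA\chi_\ell\mathbf Z\big)\mathbf Z\,dh .
\end{gather*}
We replace $\cN$ by its Taylor polynomial of high degree in $A'Ue^{i\varpi}$ and $\mathbf Z-Z^\circ$, which are $\cO(\la'^{-c})$ when $V=\cO(1)$. The constant term is $\cN^\circ=\mu f(A^2\chi_\ell^2|Z^\circ|^2)Z^\circ$.

All the Taylor coefficients are $\cO(\la^C)$, with $C$ independent of the order. Indeed $|Z^\circ|\ge c$, so by \eqref{eq:dF} each factor $\cO(\langle hA\chi_\ell\rangle)$ coming from a derivative is cancelled by the extra decay of the next differential of $F$. Let $\cN_j$ be the coefficient of $e^{ij\varpi}$ in the Taylor polynomial.

We treat the terms containing $V_0$ and $V_1$ by Lemma \ref{lem:conj}. For $j\ne0,1$, the phase $\psi+j\varpi$ has gradient $\la'(je'+\cO(\la'^{-c}))$ and time derivative $-\la'^{\,2\al}(j+\cO(\la'^{-c}))$. On the amplitude, a space derivative costs $\la^C$ and a time derivative costs $\la^C\delta^{-1}\le\la'^{\,2\al-c}$. So, as in Lemma \ref{lem:conj}, we may replace $|\xi|^{2\al}$ by its Taylor polynomial at $j\la'e'$.

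It follows that $\Res(u)-\Res(\cW[Z^\circ])-\Res(\cW'[Z'])$ is negligible if the following equations hold to sufficiently high order:
\begin{equation}\label{eq:system}
\begin{aligned}
(i\partial_r+\cQ_0)V_0&=\delta A_*^{-2}(\cN_0-\cN^\circ),\\
(iKe'\cdot\nabla_y+\cQ_1)V_1&=\delta A'^{-1}\big(F(A'U)-F(A'U^\circ)+A\chi_\ell\cN_1\big),\\
(j-|j|^{2\al}+\cQ_j)V_j&=\la'^{-2\al}A_*^{-1}\cN_j\qquad(j\ne0,1).
\end{aligned}
\end{equation}
Here the $\cQ_j$ are small operators. The commutators with $\phi(y/\ell)$ have been discarded, since they are smaller than any power of $\la$. Note that $j-|j|^{2\al}\ne0$ for $j\neq0,1$, because $2\al>1$.

\medskip
{\bf Step 3. Iteration.} Move the terms $\cQ_jV_j$ to the right, and call the resulting right side $H(V)$. The terms of $\cN$ that are linear in $A'U$ and the $A_*V_j$, $j\ne0,1$, do not contribute to $\cN_0$. So every term of $\cN_0-\cN^\circ$ carries a factor comparable to $A_*^2$. Likewise every term of $\cN_j$, $j\ne0$, carries a factor comparable to $A_*$. Hence $H(0)=\cO(\la^C\delta)$, and for $V,\tilde V=\cO(1)$,
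\[
V-\tilde V=\cO(\eta)\ \Longrightarrow\ H(V)-H(\tilde V)=\cO(\la'^{-c}\eta).
\]

We iterate, starting from $V=0$. We invert $\partial_r$ by integrating from $r=-\ell'$, and $Ke'\cdot\nabla_y$ by integrating from $y\cdot e'=-\ell$. Both inverses preserve the classes $\cO(\eta)$. Each iterate has finitely many harmonics, and each step gains $\la'^{-c}$. So \eqref{eq:system} holds to the required order after a number of steps depending only on $M$. The last iterate is $\cO(\la^C\delta)$, and it differs from the first by $\cO(\delta\la'^{-c})$.

By induction, the iterates have the following supports. The $V_j$ with $j\ne0$ vanish for $|r|\ge\ell'$, and $V_0$ vanishes for $r\le-\ell'$. In addition, $V_1$ vanishes for $y\cdot e'\le-\ell$ and for $|y_\perp|\ge\ell$.

The system is invariant under the shift $\theta_1\to\theta_1+2\pi$ combined with $(\mathbf Z,U)\to(-\mathbf Z,-U)$. It is also invariant under $(\theta_2,\varpi)\to(\theta_2+2\pi,\varpi+\pi)$ combined with $\mathbf Z\to-\mathbf Z$. Hence $V_0$ is antiperiodic.

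On $J$ we put
\[
\tilde Z=Z^\circ+A_*^2V_0,\qquad W'=u-\cW[\tilde Z].
\]
The bounds and supports just described give (1), and also (2) and (5) on $J$.

For the first iterate we have, when $r\ge\ell'$,
\[
A_*^2V_0=-i\mu\delta\int_{-\ell'}^{\ell'}\Phi(A^2\chi_\ell^2|Z^\circ|^2)Z^\circ A'^2|U^\circ|^2\,dr+\cO(\la^C\delta A_*^4).
\]
In the integral we replace $A$ and $Z^\circ$ by their values at $t=0$, and $A'$ and $\sigma'$ by their values at $t_*$. We also replace $\chi_\ell$ by $\chi$, and $(y',\theta_1')$ by $(K^{-1}y_\perp-re',\theta_1)$. The total error is $\cO(\kappa\la'^{-c})$, and the result is $S[\cI[Z']]$.

For $r\ge\ell'$ the equation for $V_0$ involves only $V_0$ and $Z^\circ$, so $r$-derivatives cost no factor $\nu'$ there. We can therefore restrict to $t=t^+$, where $r\geq2\ell'$ on the first tube, without loss in the $y$-derivatives. This proves \eqref{eq:kick}.

\medskip
{\bf Step 4. After the crossing.} At $t=t^+$ we have $W'=A'e^{i\psi'}U$. As a function of $y'$, $U$ is supported in the tube, and $U=\chi_{\ell'}Z'+\cO(\la'^{-c})$ along $\nu'^{-1}\nabla_{y'}$. By Lemma \ref{lem:conj}, for $t\ge t^+$ it suffices to solve
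\[
i\partial_{\sigma'}U=e^{-\sigma'}\cP'U+\mu T'f(A'^2|U|^2)U
\]
to high order. By \eqref{eq:sizes}, both $e^{-\sigma'}$ and $A'$ are now $O(\la'^{-c})$, while $\cP'$ costs only $\cO(\La')$. Since $\sigma'\le C\log\la'$, each Picard iteration gains $\la'^{-c}$. The iteration does not enlarge the support. Finitely many steps give \eqref{eq:after}, and (2) and (5) on $[t^+,1]$. This completes the proof.
\end{proof}

\end{document}
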